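# Ground states of homogeneous Schrödinger systems from one crossing lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masaki proved that the ground states of a nonlinear Schrödinger system with a homogeneous subcritical potential $g$ are, up to scaling and translation, the scalar ground state multiplied by a minimum point of $g$ on the unit sphere. We give a short proof from textbook facts about $H^1$. It includes the scalar case, where the difficulty lies. Symmetry, monotonicity and uniqueness of the profile all follow from one lemma on how two Sobolev optimizers can cross. We use no profile decomposition, rearrangement, elliptic regularity, moving planes or ODE analysis.

## 1. Introduction

### The theorem

Let $d\ge1$ and $2<p<2^*$, where $2^*=\infty$ for $d\le2$ and $2^*=2d/(d-2)$ otherwise. Let $g\in C^1(\mathbb R^n;\mathbb R)$ satisfy $g(tz)=t^pg(z)$ for $t\ge0$, and write $g'$ for its gradient. For $\omega>0$ consider
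$$
-\Delta u+\omega u=-\tfrac1p\,g'(u),\qquad u\in H^1(\mathbb R^d;\mathbb R^n). \tag{1}
$$
With $\mathbb C^N=\mathbb R^{2N}$ this is the system of [M], since its nonlinearity is $F_j=\frac2p\partial_{\bar z_j}g=\frac1p(\partial_{x_j}+i\partial_{y_j})g$.

Let $\mathcal A_\omega$ be the set of nonzero weak solutions of (1). The set $\mathcal G_\omega$ of *ground states* consists of the minimizers over $\mathcal A_\omega$ of the action
$$
S_\omega(u)=\frac12\int\big(|\nabla u|^2+\omega|u|^2\big)+\frac1p\int g(u).
$$
Put
$$
g_{\min}=\min_{|w|=1}g(w),\qquad T_0=\{w:\ |w|=1,\ g(w)=g_{\min}\}.
$$
Let $Q\in H^1(\mathbb R^d)$ be the positive radial solution of $-\Delta Q+Q=Q^{p-1}$, and set $Q_{\omega,a}=(\omega/a)^{1/(p-2)}Q(\sqrt\omega\,\cdot)$.

**Theorem** ([M, Theorem 1.2], stated there for $g\in C^2$). *Let $\omega>0$. If $g_{\min}\ge0$, then $\mathcal A_\omega=\emptyset$. If $g_{\min}<0$, then*
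$$
\mathcal G_\omega=\{\,w\,Q_{\omega,-g_{\min}}(\cdot-y):\ w\in T_0,\ y\in\mathbb R^d\,\}.
$$

The phrase "*the* positive radial solution" is taken from [M] and presupposes Kwong's theorem [K] that there is only one. Our argument does not use that theorem. We construct a positive radial solution and prove the formula for it, so it is the function named in the statement.

### Previous proofs

Correia [C1, C2] obtained such a characterization for power-type couplings. The proof in [C1] uses concentration-compactness and quotes the classification of scalar ground states.

Masaki's proof for general $g$ finds a minimizer on the Nehari manifold by profile decomposition. It compares $u$ with $w|u|$, and uses elliptic regularity and an analysis of the sets $\{u_j\ne0\}$ to show that $u$ has constant direction. It then identifies the profile by the theorems of Gidas–Ni–Nirenberg [GNN] and Kwong [K]. Masaki notes that the profile decomposition can be avoided by a direct comparison.

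The shortest reduction to the scalar case that I know is by Minkowski's inequality. Barbosa and Montenegro [BM, §2.1] use it for the critical Sobolev inequality, and Section 3 below adapts it.

Each of these routes still needs the classification of scalar optimizers, which is essentially the case $g(z)=-|z|^p$ of the theorem. After existence, the standard proof of that classification has three stages:

1. regularity and decay;
2. symmetry, by moving planes or a strict rearrangement inequality;
3. uniqueness for the radial ODE, by shooting [K] or a generalized Pohozaev identity [SW].

Frank's notes [F, §§3–5] cover existence, symmetry and uniqueness in about 25 pages. These methods also treat positive solutions that are not assumed to be minimizers. The theorem does not need that stronger result, and we do not reprove it.

### What is new

We replace all three stages by the crossing lemma of §2.3, whose proof is a few lines long. Applied to half-spaces, it gives radial symmetry and monotonicity. Applied to a ball, it gives uniqueness. The whole proof takes place in $H^1$ and requires only $g\in C^1$. I have not found this direct proof of the classification in the literature.

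Several ingredients have precedents. Bisecting hyperplanes were used by Lopes [L] and Mariş [Ma]. Pacella [P] derived symmetry from convexity and Morse index one. The uniqueness step is a nonlinear analogue of the oscillation argument used to prove nondegeneracy in [CGNT, FL]. Here it compares two optimizers directly, so neither nondegeneracy nor a continuation argument is needed.

### Tools

Besides the Sobolev and Rellich embeddings, we use only the following textbook facts (see [B, LL]).

- If $\varphi\in H^1$, then $\varphi_\pm=\max(\pm\varphi,0)\in H^1$, and $\nabla\varphi=0$ a.e. on $\{\varphi=0\}$.
- If $D$ is a ball or half-space and $\varphi\in H^1$ has zero trace on $\partial D$, then $\varphi\mathbf 1_D\in H^1$.
- Radial $H^1$ functions are continuous away from the origin. For $d=1$, radial means even.
- The Brezis–Lieb lemma: if $f_j$ is bounded in $L^p$ and $f_j\to f$ a.e., then $\|f_j\|_p^p-\|f_j-f\|_p^p\to\|f\|_p^p$.
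- The operator $(1-\Delta)^{-1}$ is convolution with a strictly positive integrable kernel.
- For $1<q<\infty$, equality in the triangle inequality in $L^q$ forces the nonzero summands to be positive multiples of one another.

## 2. The scalar optimizers

On $H^1=H^1(\mathbb R^d;\mathbb R)$ write $\langle f,h\rangle=\int(\nabla f\cdot\nabla h+fh)$ and $\|f\|^2=\langle f,f\rangle$. Let $\kappa>0$ be the best constant in the Sobolev inequality
$$
\kappa\|f\|_p^2\le\|f\|^2. \tag{2}
$$
Set $m=\kappa^{p/(p-2)}$, so that $\kappa m^{2/p}=m$, and let
$$
\mathcal M=\{f\in H^1:\ \|f\|^2=\|f\|_p^p=m\}.
$$
Every nonzero function giving equality in (2) is a multiple of an element of $\mathcal M$.

**Proposition.** *There is a positive radial solution $Q\in H^1$ of $-\Delta Q+Q=Q^{p-1}$ such that*
$$
\mathcal M=\{\pm Q(\cdot-y):\ y\in\mathbb R^d\}.
$$

The proof occupies this section. The first two steps are standard.

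### 2.1. Existence

Take $f_j$ with $\|f_j\|_p=1$ and $\|f_j\|^2\to\kappa$. Tile $\mathbb R^d$ by unit cubes $K$. The Sobolev inequality on each cube gives
$$
1=\sum_K\|f_j\|_{L^p(K)}^p\le C\|f_j\|^2\,\sup_K\|f_j\|_{L^p(K)}^{p-2}.
$$
So, after translating each $f_j$, its $L^p$ norm on one fixed cube is bounded away from zero. By Rellich's theorem, a subsequence converges weakly in $H^1$ and a.e. to some $f\neq0$. Put $\theta=\|f\|_p^p\in(0,1]$. By (2) and the Brezis–Lieb lemma,
$$
\kappa=\|f\|^2+\lim_j\|f_j-f\|^2\ge\kappa\big(\theta^{2/p}+(1-\theta)^{2/p}\big).
$$
Since $2/p<1$, this forces $\theta=1$. As $\|f\|^2\le\kappa$, the function $f$ gives equality in (2). Hence $\mathcal M\ne\emptyset$.

### 2.2. Variations

Let $f\in\mathcal M$ and $\langle f,\varphi\rangle=0$. By (2),
$$
\int|f+t\varphi|^p\le m\Big(1+\frac{t^2\|\varphi\|^2}{m}\Big)^{p/2}=m+\frac p2\,t^2\|\varphi\|^2+O(t^4).
$$
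Since $p>2$, the left side is $C^2$ in $t$ and equals
$$
m+pt\int|f|^{p-2}f\varphi+\frac{p(p-1)}2\,t^2\int|f|^{p-2}\varphi^2+o(t^2).
$$
The linear term must vanish. Thus
$$
\langle f,\varphi\rangle=\int|f|^{p-2}f\varphi \tag{3}
$$
holds for $\varphi\perp f$. It also holds for $\varphi=f$, and hence for all $\varphi\in H^1$. The quadratic terms give
$$
q_f(\varphi):=\|\varphi\|^2-(p-1)\int|f|^{p-2}\varphi^2\ge0\qquad\text{for }\varphi\perp f.
$$
We use this in the following form:
$$
\text{there are no }\varphi_1,\varphi_2\in H^1\text{ with }\ \varphi_1\varphi_2=0,\quad q_f(\varphi_1)<0,\quad q_f(\varphi_2)<0. \tag{4}
$$
Indeed, such a pair would satisfy $q_f(s\varphi_1+t\varphi_2)=s^2q_f(\varphi_1)+t^2q_f(\varphi_2)<0$ for all $(s,t)\ne(0,0)$. But one of these combinations is orthogonal to $f$.

Testing (3) with $f_\pm$ gives $q_f(f_\pm)=(2-p)\|f_\pm\|^2$. By (4), one of $f_\pm$ vanishes. It therefore suffices to classify
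$$
\mathcal M_+=\{f\in\mathcal M:\ f\ge0\}.
$$

Finally, (2) applied to $f(\cdot/\lambda)$ reads
$$
m\lambda^{2d/p}\le\lambda^{d-2}\big(m-\|f\|_2^2\big)+\lambda^d\|f\|_2^2\qquad(\lambda>0),
$$
with equality at $\lambda=1$. Differentiating there shows that all elements of $\mathcal M$ have the same $L^2$ norm:
$$
\|f\|_2^2=\Big(1-\frac d2+\frac dp\Big)m. \tag{5}
$$

### 2.3. The crossing lemma

**Lemma.** *Let $f,h\in\mathcal M_+$, and let $D$ be a ball or half-space such that $f-h$ has zero trace on $\partial D$. Then the set $\{f>h\}$ cannot meet both $D$ and $D^c$ in positive measure. The same holds for $\{f<h\}$.*

*Proof.* Otherwise $\varphi_1=(f-h)_+\mathbf 1_D$ and $\varphi_2=(f-h)_+\mathbf 1_{D^c}$ are nonzero elements of $H^1$ with $\varphi_1\varphi_2=0$. Subtract the equations (3) for $f$ and $h$, and test with $\varphi_i$. Since $t\mapsto t^{p-1}$ is strictly convex on $[0,\infty)$,
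$$
\|\varphi_i\|^2=\langle f-h,\varphi_i\rangle=\int\big(f^{p-1}-h^{p-1}\big)\varphi_i<(p-1)\int f^{p-2}\varphi_i^2 .
$$
So $q_f(\varphi_i)<0$ for $i=1,2$, contradicting (4). For $\{f<h\}$, exchange $f$ and $h$. ∎

### 2.4. Half-spaces give symmetry and monotonicity

Let $f\in\mathcal M_+$, let $H$ be an open half-space, and let $\sigma$ be the reflection in $\partial H$. Then $f\circ\sigma\in\mathcal M_+$. The difference $f-f\circ\sigma$ is odd under $\sigma$, so it has zero trace on $\partial H$. If it took both signs in $H$, it would be positive on sets of positive measure in both $H$ and $H^c$. The lemma excludes this, so it has one sign in $H$. Since $\int_H\big(f^p-(f\circ\sigma)^p\big)=2\int_Hf^p-m$, we obtain
$$
\int_Hf^p\ge\frac m2\quad\Longrightarrow\quad f\ge f\circ\sigma\ \text{ a.e. in }H. \tag{6}
$$
If a hyperplane bisects $\int f^p$, then (6) applies on both of its sides, and $f=f\circ\sigma$.

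Translate $f$ so that each coordinate hyperplane bisects $\int f^p$. Then $f$ is even in each variable, so $f(-x)=f(x)$. Consequently every hyperplane through the origin bisects $\int f^p$. The reflections in these hyperplanes generate $O(d)$, so $f$ is radial. We write it as $f(r)$, a continuous function of $r=|x|>0$.

For $0<r<s$, the half-space $H=\{x_1<(r+s)/2\}$ contains $\{x_1<0\}$, and its reflection sends $re_1$ to $se_1$. So (6) and continuity give $f(r)\ge f(s)$.

Thus every element of $\mathcal M_+$ has a translate that is radial and nonincreasing.

### 2.5. A ball gives uniqueness

Suppose that $f,h\in\mathcal M_+$ are radial, nonincreasing and distinct. Their $L^p$ norms agree, so $f-h$ takes both signs. After exchanging $f$ and $h$ if necessary, there are radii $0<r_1<R<r_2$ with
$$
f(r_1)>h(r_1),\qquad f(R)=h(R)=:\mu,\qquad f(r_2)<h(r_2).
$$
The lemma with $D=\{|x|<R\}$ gives $f\le h$ outside $D$ and $f\ge h$ inside $D$. As $h$ is nonincreasing,
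$$
f\ge h\ge\mu\ \text{ in }D,\qquad 0\le f\le h\le\mu\ \text{ in }D^c.
$$
The function
$$
\Phi(t)=\frac{t^p}{p}-\mu^{p-2}\,\frac{t^2}{2}
$$
decreases on $[0,\mu]$ and strictly increases on $[\mu,\infty)$. Hence $\Phi(f)\ge\Phi(h)$ a.e., with strict inequality near $|x|=r_1$. But $f$ and $h$ have the same $L^p$ norm and, by (5), the same $L^2$ norm. So $\int\Phi(f)=\int\Phi(h)$, a contradiction.

Therefore $\mathcal M_+$ consists of the translates of one radial function $Q$. By (3), it solves $-\Delta Q+Q=Q^{p-1}$, and so $Q=(1-\Delta)^{-1}Q^{p-1}>0$. This proves the Proposition. ∎

## 3. Proof of the theorem

Put $a=-g_{\min}$. Homogeneity gives
$$
-g(z)\le a|z|^p,\qquad g'(z)\cdot z=p\,g(z),\qquad g'(tz)=t^{p-1}g'(z)\quad(t\ge0).
$$
In particular $|g'(z)|\le C|z|^{p-1}$, so we may test (1) with $u$. Every solution therefore satisfies
$$
\int\big(|\nabla u|^2+\omega|u|^2\big)=-\int g(u)\le a\int|u|^p. \tag{7}
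$$
If $a\le0$, then $u=0$. This is the first assertion.

Let $a>0$. The substitution $u=(\omega/a)^{1/(p-2)}v(\sqrt\omega\,\cdot)$ replaces $(\omega,g)$ by $(1,g/a)$. It preserves $T_0$ and multiplies the action by a positive constant. So we may assume $\omega=a=1$.

Write $\|u\|^2=\sum_k\|u_k\|^2$, summing over the real components of $u$, and $\|u\|_p^p=\int|u|^p$. By (7),
$$
S_1(u)=\Big(\frac12-\frac1p\Big)\|u\|^2\qquad\text{for }u\in\mathcal A_1.
$$
The ground states are thus the nonzero solutions of least norm.

**The listed functions are solutions with $\|u\|^2=m$.** The set $T_0$ is nonempty by compactness. For $w\in T_0$, the nonnegative $C^1$ function $g(z)+|z|^p$ vanishes at $w$, so its gradient vanishes there too. That is, $g'(w)=-pw$. Hence
$$
-\tfrac1p\,g'(wQ)=wQ^{p-1}=(1-\Delta)(wQ).
$$
So every translate of $wQ$ lies in $\mathcal A_1$ and has squared norm $m$.

**Every nonzero solution has $\|u\|^2\ge m$.** Let $u\in\mathcal A_1$. The triangle inequality in $L^{p/2}$, followed by (2) and (7), gives
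$$
\kappa\|u\|_p^2=\kappa\Big\|\sum_ku_k^2\Big\|_{p/2}\le\kappa\sum_k\|u_k\|_p^2\le\|u\|^2=-\int g(u)\le\|u\|_p^p. \tag{8}
$$
Comparing the two ends gives $\|u\|_p^p\ge m$. Then $\|u\|^2\ge\kappa m^{2/p}=m$.

**Equality holds only for the listed functions.** Suppose that $u\in\mathcal A_1$ and $\|u\|^2=m$. Then $\kappa\|u\|_p^2\le m\le\|u\|_p^p$, which forces $\|u\|_p^p=m$. So every inequality in (8) is an equality.

By equality in the second, each component gives equality in (2). The Proposition yields $u_k=w_kQ(\cdot-y_k)$ with $w_k\in\mathbb R$, possibly zero.

By equality in the first, the functions $Q(\cdot-y_k)^2$ with $w_k\ne0$ are proportional. They have the same integral, so they coincide. Thus $u=wQ(\cdot-y)$ for some $w\in\mathbb R^n$ and $y\in\mathbb R^d$.

Finally, $m=\|u\|^2=|w|^2m$ and $m=-\int g(u)=-g(w)\,m$. Hence $|w|=1$ and $g(w)=-1$, that is, $w\in T_0$. ∎
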